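\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\CI{{\mathcal I}}
\def\CV{{\mathcal V}}

\begin{document}

\title[Sharp $L^2$ Markov inequalities]
{Sharp $L^2$ Markov inequalities on the unit ball and on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a convex body $K\subset\RR^d$, let $M_n(K)$ be the best constant in
$$
 \|\nabla P\|_{L^2(K)}\le M_n(K)\,\|P\|_{L^2(K)},\qquad \deg P\le n.
$$
This constant and all extremal polynomials are determined for the unit ball, also with the
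weight $(1-|x|^2)^\mu$, $\mu>-1$. For even $n$, the ball is the unique maximizer of $M_n$ among
centrally symmetric convex bodies of given width, and the maximum is given by the largest zero of a Lommel
polynomial. If $K$ has width $w$ and is centrally symmetric or has $C^1$ boundary, then
$M_n(K)/n^2\to 2/(\pi w)$. This formula fails for thin triangles.
\end{abstract}

\maketitle

\section{Introduction}

The Markov inequality in the $L^2$ norm has a long history on an interval. Let $\Pi_n^d$ be the space
of real polynomials of total degree at most $n$ in $d$ variables. For a convex body $K\subset\RR^d$, write
$\|\cdot\|_K$ for the norm of $L^2(K)$ and define
\begin{equation}\label{eq:Mn}
 M_n(K):=\max_{0\ne P\in\Pi_n^d}\frac{\big\|\,|\nabla P|\,\big\|_K}{\|P\|_K},
\end{equation}
where $|\cdot|$ is the Euclidean norm. Hille, Szeg\H{o} and Tamarkin \cite{HST} and Schmidt \cite{Sc} proved that
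\begin{equation}\label{eq:Schmidt}
 \lim_{n\to\infty}n^{-2}M_n([-1,1])=1/\pi .
\end{equation}
For Gegenbauer weights, the limit is expressed by a zero of a Bessel function \cite{ADKT}, and the extremal
polynomial has the parity of $n$ \cite{ANS}.

Our aim is to find the sharp constant in several variables. In the uniform norm the answer is classical.
Let $w(K)$ be the minimal width of $K$ and $r(K)$ its inradius, so that $w(K)=2r(K)$ when $K$ is centrally
symmetric. The best constant is then $2n^2/w(K)$. This is due to Kellogg \cite{Ke} for the ball, and to
Sarantopoulos \cite{Sa} and Baran \cite{Ba} for all symmetric bodies. Twice that constant is valid for every
convex body \cite{Wi}, while $2n^2/w(K)$ itself fails for simplices \cite{BG}; see \cite{Ga} for further history.

Much less is known in $L^2$. Upper bounds of order $n^2$, with constants that are not sharp, hold on convex
bodies \cite{Di,Kr09}, and the order $n^2$ is exact on the weighted ball \cite{LWW}. Recent work treats Jacobi
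weights on the simplex \cite{FS} and dimension-free bounds for product measures \cite{Ko}. Sharp constants
have been found for other problems: for Bernstein inequalities on the ball, where the derivatives carry a factor
vanishing on the sphere \cite{Kr22,Be}, for homogeneous polynomials \cite{Kr24}, and, asymptotically, for
individual partial derivatives with product weights \cite{BD}. To our knowledge, neither \eqref{eq:Mn} nor the
limit of $n^{-2}M_n$ has been determined for the ball in dimension $d\ge2$, and no $L^2$ counterpart of the theorem of
Sarantopoulos and Baran has been available.

We solve both problems. On the unit ball $\BB^d$ with the weight $W_\mu(x)=(1-|x|^2)^\mu$, we find the best
constant and all extremal polynomials for every $n$, $d$ and $\mu>-1$. For every centrally symmetric convex body we prove
\begin{equation}\label{eq:main}
 M_n(K)\le\frac{\Lambda_n}{r(K)},\qquad\text{where}\quad
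 \frac{n(n+d)}{\pi}\le\Lambda_n\le\frac{(n+2)(n+d+2)}{\pi}
\end{equation}
and $\Lambda_n$ is the largest zero of an explicit Lommel polynomial. For even $n$, equality holds in the first
inequality exactly when $K$ is a ball. Moreover, \eqref{eq:main} is asymptotically sharp for each individual $K$. Indeed,
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}\frac{M_n(K)}{n^2}=\frac{2}{\pi\,w(K)}
\end{equation}
whenever $K$ is centrally symmetric or has $C^1$ boundary. For an arbitrary convex body we obtain
$M_n(K)\le 2(n+1)(n+d)/(\pi r(K))$, which has the correct order jointly in $n$ and $d$, and we show that thin
triangles violate both \eqref{eq:main} and \eqref{eq:limit}. Two finer questions are left open: the exact maximum
over symmetric bodies for odd $n$, which lies between $\Lambda_{n-1}$ and $\Lambda_n$ when $r(K)=1$, and the
best constant over all convex bodies, which we locate only within a factor of about two.

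The starting point is an idea of P\'erez, Pi\~nar and Xu \cite{PPX}, who used it to construct Sobolev orthogonal
polynomials on the ball. After a spherical harmonic is factored out, $\int\nabla f\cdot\nabla g\,W_\mu$
becomes a form in one variable. This form is diagonal in the Jacobi polynomials whose first parameter is lowered by one, and these
are two-term combinations of the polynomials orthogonal for $W_\mu$. We use this structure to compute the matrix of the
form and to compare the harmonics of different degrees. For $\mu=0$ and radial polynomials, the resulting matrix turns out to
majorize the gradient on every symmetric body. That step combines Green's formula with orthogonality to lower degrees, a device that \cite{PPX} applies on the ball.

Section 2 contains the background material and the properties of $\Lambda_n$. The problem on the ball is solved in
Section 3. The inequality \eqref{eq:main} and its case of equality are proved in Section 4. The limit
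\eqref{eq:limit} and the example of the triangle occupy Section 5. Throughout, $d\ge2$ and $n\ge1$.

\section{Jacobi polynomials, spherical harmonics and Lommel polynomials}

The first subsection lists the formulas for Jacobi polynomials that will be used. The second reduces the
integrals over the ball to one variable. The third introduces the constant $\Lambda_n$.

\subsection{Jacobi polynomials}
We work on $[0,1]$ and write
$$
 p_k^{\alpha,\beta}(s):=P_k^{(\alpha,\beta)}(2s-1),\qquad
 (f,g)_{\alpha,\beta}:=\int_0^1f(s)g(s)(1-s)^\alpha s^\beta\,ds .
$$
For $\alpha,\beta>-1$ these polynomials are orthogonal, and (\cite[Chapter IV]{Sz})
\begin{equation}\label{eq:norm}
 (p_k^{\alpha,\beta},p_k^{\alpha,\beta})_{\alpha,\beta}
 =\frac{\Gamma(k+\alpha+1)\Gamma(k+\beta+1)}{(2k+\alpha+\beta+1)\,k!\,\Gamma(k+\alpha+\beta+1)} .
\end{equation}
With $p_{-1}^{\alpha,\beta}=0$, the following contiguous relations hold (see \cite[Section 2.3]{PPX}):
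\begin{align}
 (2k+\mu+\beta)\,p_k^{\mu-1,\beta}&=(k+\mu+\beta)\,p_k^{\mu,\beta}-(k+\beta)\,p_{k-1}^{\mu,\beta},\label{eq:J1}\\
 \tfrac{d}{ds}\,p_k^{\mu-1,\beta}&=(k+\mu+\beta)\,p_{k-1}^{\mu,\beta+1},\label{eq:J2}\\
 \big(s\tfrac{d}{ds}+\beta\big)p_k^{\mu-1,\beta}&=(k+\beta)\,p_k^{\mu,\beta-1}.\label{eq:J3}
\end{align}
Both sides are polynomials in $\mu$ and $\beta$, so the relations are valid for all values of the parameters.

\subsection{Spherical harmonics}
Let $\CH_\ell^d$ be the space of homogeneous harmonic polynomials of degree $\ell$. In each $\CH_\ell^d$ choose a basis
that is orthogonal on the sphere, normalized by $\int Y^2d\sigma=2$. Every $P\in\Pi_n^d$ is uniquely a sum of terms
$f(|x|^2)Y(x)$, where $Y\in\CH_\ell^d$ is a basis element and $\ell+2\deg f\le n$. Terms with different $Y$ are orthogonal for both
$\int PQ\,W_\mu$ and $\int\nabla P\cdot\nabla Q\,W_\mu$. For $P=f(|x|^2)Y$, $Q=g(|x|^2)Y$ and
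$$
 \beta:=\ell+\tfrac d2-1,
$$
polar coordinates and $\int|\nabla Y|^2d\sigma=2\ell\beta\int Y^2d\sigma$ give, as in \cite[Section 5]{PPX},
\begin{align*}
 \int_{\BB^d}PQ\,W_\mu\,dx&=(f,g)_{\mu,\beta},\\
 \int_{\BB^d}\nabla P\cdot\nabla Q\,W_\mu\,dx&=[f,g]:=
 \int_0^1\Big(4sf'g'+2\ell(fg)'+\frac{2\ell\beta}{s}fg\Big)(1-s)^\mu s^\beta ds .
\end{align*}
Completing the square, we obtain
\begin{equation}\label{eq:form}
 [f,g]=\Big(4-\frac{2\ell}{\beta}\Big)(f',g')_{\mu,\beta+1}
 +\frac{2\ell}{\beta}\,(sf'+\beta f,\,sg'+\beta g)_{\mu,\beta-1},
\end{equation}
where the terms containing $\ell/\beta$ are omitted if $\ell=0$.

\subsection{Lommel polynomials and a triangular matrix}
The Lommel polynomials $R_{m,\alpha}(z)$ are the polynomials in $1/z$ defined by (\cite[Chapter IX]{Wa})
$$
 R_{-1,\alpha}=0,\qquad R_{0,\alpha}=1,\qquad
 R_{m+1,\alpha}+R_{m-1,\alpha}=\frac{2(m+\alpha)}{z}R_{m,\alpha}.
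$$

\begin{defn}
Let $c_i:=2i+d$. Let $A_n$ be the matrix with rows indexed by $j=n-1,n-3,\ldots\ge0$ and columns indexed by
$k=n,n-2,\ldots\ge1$, whose entry is $\sqrt{c_jc_k}$ if $j<k$ and $0$ otherwise. We denote its operator norm by
$\Lambda_n$, and set $\Lambda_0:=0$.
\end{defn}

We estimate $\Lambda_n$ by comparison with the Volterra operator, whose role in Markov inequalities is well known
(see \cite{BD}). Its kernel is $\mathbf 1_{t<s}$, and on an interval of length $L$ its norm is $2L/\pi$.

\begin{lem}\label{lem:Lambda}
The following statements hold.
\begin{enumerate}[\rm (i)]
\item $\Lambda_n$ is the largest zero of $R_{n,d/2+1}$ if $n$ is even, and of $R_{n+1,d/2}$ if $n$ is odd.
\item $\Lambda_{n-1}<\Lambda_n$, and $n(n+d)\le\pi\Lambda_n\le(n+2)(n+d+2)$.
\item The matrix $\big(\sqrt{c_jc_k}\,\mathbf 1_{j<k}\big)_{0\le j,k\le n}$ has norm at most $\frac2\pi(n+1)(n+d)$.
\end{enumerate}
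\end{lem}

\begin{proof}
Let $i_0$ be the smallest row index, so that $i_0=1$ for even $n$ and $i_0=0$ for odd $n$. Write the entries of a pair of singular
vectors as $\sqrt{c_i}\,\xi_i$, $i_0\le i\le n$. The equations for a singular value $z>0$ are
$z\xi_j=\sum_{k>j}c_k\xi_k$ and $z\xi_k=\sum_{j<k}c_j\xi_j$, where $j$ runs over rows and $k$ over columns.
By taking differences, they are equivalent to
$$
 z(\xi_{i+1}-\xi_{i-1})=(-1)^{i-i_0}c_i\xi_i\quad(i_0\le i\le n),\qquad \xi_{i_0-1}=\xi_{n+1}=0 .
$$
The recurrence gives $(-1)^{\lfloor m/2\rfloor}\xi_{i_0+m}=R_{m,d/2+i_0}(z)\,\xi_{i_0}$, and the condition $\xi_{n+1}=0$ yields (i).

Raising both indices by one places $A_{n-1}$ inside $A_n$ and increases every nonzero entry, so $\Lambda_{n-1}<\Lambda_n$.
Let $a_i=\frac12(i+\frac d2)^2$ and $I_i=(a_{i-1},a_{i+1})$, an interval of length $c_i$. Then $\Lambda_n$ is the norm of the
operator on $L^2(a_{i_0-1},a_{n+1})$ whose kernel is the indicator function of $\bigcup_{j<k}I_j\times I_k$. This kernel differs from
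$\mathbf 1_{t<s}$ only on the squares $(a_i,a_{i+1})^2$, and on each of them the difference is $-\mathbf 1_{t<s}$ or $\mathbf 1_{t>s}$. Hence
$$
 \big|\pi\Lambda_n-2(a_{n+1}-a_{i_0-1})\big|\le2(a_{n+1}-a_n)=2n+d+1 .
$$
The number $2(a_{n+1}-a_{i_0-1})$ equals $(n+1)(n+d+1)$ for even $n$ and $(n+2)(n+d)$ for odd $n$. This proves (ii).
For (iii), use consecutive intervals of lengths $c_0,\ldots,c_n$. Their total length is $(n+1)(n+d)$, and the corresponding
kernel lies between $0$ and $\mathbf 1_{t<s}$.
\end{proof}

\section{The Markov inequality on the unit ball}

Let $\mu>-1$, and let $M_n(W_\mu)$ be the constant \eqref{eq:Mn} for the norm of $L^2(\BB^d,W_\mu)$.
By Section 2.2, $M_n(W_\mu)^2$ is the largest value of $[f,f]/(f,f)_{\mu,\beta}$ over all $\ell$ and $f$ with
$\ell+2\deg f\le n$. We first compute the matrix of $[\cdot,\cdot]$ for a fixed $\ell$. Put
$$
 \kappa:=\mu+1,\qquad \omega_k:=2k+\beta+\kappa,\qquad z_k:=4k(k+\beta+\kappa)+2\kappa\ell,\qquad g(t):=\frac{t}{t+\mu}.
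$$

\begin{prop}\label{prop:H}
Let $u_k$ be the positive multiple of $p_k^{\mu,\beta}$ with $(u_k,u_k)_{\mu,\beta}=1$. For $0\le j\le k$,
\begin{equation}\label{eq:H}
 H^\ell_{jk}=H^\ell_{kj}:=[u_j,u_k]=\frac{z_j}{\kappa}\sqrt{\omega_j\omega_kG_{jk}},\qquad
 G_{jk}:=\prod_{i=j+1}^kg(i)g(i+\beta).
\end{equation}
\end{prop}

\begin{proof}
Define
$$
 U_k=\frac{\Gamma(k+\mu+\beta+1)}{\Gamma(k+\beta+1)}\,p_k^{\mu,\beta},\qquad
 N_k=\frac{\Gamma(k+\mu+1)\Gamma(k+\mu+\beta+1)}{k!\,\Gamma(k+\beta+1)} .
$$
Then $N_j/N_k=G_{jk}$, and $(U_k,U_k)_{\mu,\beta}=N_k/\omega_k$ by \eqref{eq:norm}. Let $S_0=U_0$ and, for $k\ge1$, let
$S_k=U_k-U_{k-1}$. By \eqref{eq:J1},
$$
 S_k=(\omega_k-1)\frac{\Gamma(k+\mu+\beta)}{\Gamma(k+\beta+1)}\,p_k^{\mu-1,\beta},\qquad k\ge1 .
$$
It follows from \eqref{eq:J2}, \eqref{eq:J3} and \eqref{eq:form} that $[S_j,S_k]=0$ for $j\ne k$. With \eqref{eq:norm}, the same
formulas give $[S_0,S_0]=2\ell N_0=N_0z_0/\kappa$ and, for $k\ge1$,
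$$
 [S_k,S_k]=\frac{(\omega_k-1)\big(4k(k+\mu+\beta)+2\mu\ell\big)}{(k+\mu)(k+\mu+\beta)}\,N_k
 =\frac{N_kz_k-N_{k-1}z_{k-1}}{\kappa}.
$$
The last equality is the polynomial identity
$$
 (k+\mu)(k+\mu+\beta)z_k-k(k+\beta)z_{k-1}=\kappa(\omega_k-1)\big(4k(k+\mu+\beta)+2\mu\ell\big).
$$
Hence $[U_j,U_k]=\sum_{i\le j}[S_i,S_i]=N_jz_j/\kappa$ for $j\le k$. Dividing by the norms of $U_j$ and $U_k$ gives \eqref{eq:H}.
\end{proof}

Let $\lambda(\ell,m)$ be the largest eigenvalue of $(H^\ell_{jk})_{0\le j,k\le m}$. It remains to decide which $\ell$ gives
the maximum. We do this by comparing entries, as is done for the two parities on an interval in \cite{ANS}.

\begin{lem}\label{lem:compare}
For $\ell,m\ge0$,
$$
 \lambda(\ell+2,m)<\lambda(\ell,m+1)\qquad\text{and}\qquad\lambda(0,m)<\lambda(1,m)<\lambda(0,m+1).
$$
\end{lem}

\begin{proof}
All entries are positive, except that $H^0_{0k}=0$. Each matrix therefore has a nonnegative eigenvector for its largest
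eigenvalue, and it suffices to prove
\begin{enumerate}[\rm (a)]
\item $H^{\ell+2}_{j-1,k-1}<H^\ell_{jk}$ for $1\le j\le k$;
\item $H^1_{jk}>H^0_{jk}$ for $1\le j\le k$;
\item $H^0_{j+1,k+1}>H^1_{jk}$ for $0\le j\le k$.
\end{enumerate}
In each case $\beta$, $z=z_j$ and $G=G_{jk}$ refer to the right hand side, and $z'$, $G'$ to the left hand side.
The factors $\omega_j,\omega_k$ agree on the two sides of (a), and are larger on the left of (b) and (c). So we only need to compare
$z'^2G'$ with $z^2G$. Note that $g$ is nondecreasing if $\mu\ge0$, and that $g>1$ if $\mu<0$.

In (a), we have $z'=z-4(\beta+1)$ and $G'/G=\phi(k)/\phi(j)$, where
$$
 \phi(t)=\frac{g(t+\beta+1)}{g(t)}=1+\frac{\mu(\beta+1)}{t(t+\beta+\kappa)} .
$$
If $\mu\ge0$, then $G'\le G$ and we are done. If $\mu<0$, then $G'/G<1/\phi(j)$. Let $v=j(j+\beta+\kappa)$, so that $v>\beta\ge\ell$.
Then $|\mu|z=(1-\kappa)(4v+2\kappa\ell)<4v$, which is equivalent to $z'/z<\phi(j)$. Thus $z'G'<zG$, and $z'<z$ gives (a).

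In (b), we have $z=4j(j+\beta+\kappa)$, $z'=z+4j+2\kappa$ and $G'/G=g(k+\beta+1)/g(j+\beta+1)$. If $\mu\ge0$, then $G'\ge G$.
If $\mu<0$, then $z'>4j(j+\beta+1)$ shows that $z'/z>g(j+\beta+1)$, so $z'G'>zG$. Since $z'>z$, (b) follows.

In (c), we have $z=4j(j+\beta+\kappa)+2\kappa$, $z'=4(j+1)(j+\beta+\kappa)>z$ and $G'/G=g(k+1)/g(j+1)$. Again $G'\ge G$ if
$\mu\ge0$. If $\mu<0$, then $\beta\ge1$ gives $z<4(j+\kappa)(j+\beta+\kappa)$. Hence $z'/z>g(j+1)$ and $z'G'>zG$.
\end{proof}

\begin{thm}\label{thm:ball}
Let $\mu>-1$ and write $n=2m+\ell$ with $\ell\in\{0,1\}$. Then $M_n(W_\mu)^2$ is the largest eigenvalue of the matrix
$(H^\ell_{jk})_{0\le j,k\le m}$ given by \eqref{eq:H}. Let $(v_k)$ be a corresponding eigenvector and $f=\sum_kv_ku_k$.
The extremal polynomials are exactly the nonzero multiples of $f(|x|^2)$ if $n$ is even, and the polynomials
$f(|x|^2)\,a\cdot x$ with $0\ne a\in\RR^d$ if $n$ is odd.
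\end{thm}

\begin{proof}
We have $M_n(W_\mu)^2=\max_{0\le i\le n}\lambda(i,\lfloor(n-i)/2\rfloor)$. By the first inequality of Lemma \ref{lem:compare},
the maximum is attained only for $i\in\{0,1\}$. By the second, it is attained only for $i=\ell$. The largest eigenvalue is
simple by the Perron--Frobenius theorem, applied after deleting the zero row and column when $\ell=0$.
\end{proof}

For $\mu=0$ the product $G_{jk}$ disappears, and the matrix factors.

\begin{cor}\label{cor:ball}
If $n$ is even, then $M_n(\BB^d)=\Lambda_n$, the largest zero of $R_{n,d/2+1}$. If $n$ is odd, then $M_n(\BB^d)$ is the norm
of the matrix obtained from $A_n$ by replacing $c_0$ with $1$, and $\Lambda_{n-1}<M_n(\BB^d)<\Lambda_n$.
\end{cor}

\begin{proof}
Let $\mu=0$ and $\ell\in\{0,1\}$. Then $\omega_j=\frac12c_{2j+\ell}$. Moreover, $\frac12z_j$ is the sum of the $c_i$ over
$0\le i<2j+\ell$ with $i+\ell$ odd, provided that $c_0$ is read as $1$. With this convention, \eqref{eq:H} states that
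$H^\ell_{jk}=(A_n^TA_n)_{2j+\ell,\,2k+\ell}$, apart from the zero row and column for $\ell=0$. The inequalities for odd $n$ follow
from Lemma \ref{lem:compare} and from $d>1$.
\end{proof}

For general $\mu$, the limit found on an interval in \cite{ADKT} persists in all dimensions.

\begin{cor}
Let $j_\alpha$ denote the first positive zero of the Bessel function $J_\alpha$. For $\mu>-1$,
$$
 \lim_{n\to\infty}\frac{M_n(W_\mu)}{n^2}=\frac1{2j_{(\mu-1)/2}} .
$$
\end{cor}

\begin{proof}
Since $N_k\sim k^{2\mu}$, we have $H^\ell_{jk}\le C(j+1)^{5/2+\mu}(k+1)^{1/2-\mu}\le C'm^3$ for $j\le k\le m$, and
$$
 m^{-3}H^\ell_{jk}\to\frac8\kappa\,\xi^{5/2+\mu}\eta^{1/2-\mu}\qquad\text{if}\quad\frac jm\to\xi,\quad\frac km\to\eta,\quad0<\xi\le\eta .
$$
The associated step kernels on $(0,1)^2$ therefore converge in the Hilbert--Schmidt norm. After the unitary change of variables
$t=\xi^2$, $\tau=\eta^2$, it follows that $n^{-4}M_n(W_\mu)^2$ tends to the largest eigenvalue of the kernel
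$$
 \tfrac14(t\tau)^{-\mu/2}\,\kappa^{-1}\min(t,\tau)^{\kappa}\qquad\text{on }L^2(0,1).
$$
Here $\kappa^{-1}\min(t,\tau)^\kappa$ is the Green function of $-(t^{-\mu}U')'$ with $U(0)=U'(1)=0$. Let $\rho=j_{(\mu-1)/2}$.
The function $U(t)=t^{\kappa/2}J_{\kappa/2}(\rho t)$ satisfies these conditions and $-(t^{-\mu}U')'=\rho^2t^{-\mu}U$, and it is positive
on $(0,1]$. So $t^{-\mu/2}U$ is a positive eigenfunction of a positive kernel, and its eigenvalue $1/(4\rho^2)$ is the largest one.
\end{proof}

\section{The Markov inequality on convex bodies}

On a general convex body the variables do not separate. Nevertheless, the numbers $c_k$ that appeared on the ball have a meaning
for every $K$. Assume that $K$ contains the ball of radius $r=r(K)$ centered at the origin. The outer unit normal $\nu$ exists
almost everywhere on $\partial K$, and
$$
 h(x):=x\cdot\nu(x)\ge r .
$$
Let $\CV_k(K)$ be the orthogonal complement of $\Pi_{k-1}^d$ in $\Pi_k^d$ with respect to $L^2(K)$, with $\Pi_{-1}^d=\{0\}$.
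For a vector field $\Phi$ we abbreviate $\|\,|\Phi|\,\|_K$ to $\|\Phi\|_K$. The next lemma is an identity of Rellich type.

\begin{lem}\label{lem:block}
Let $P\in\CV_k(K)$, and let $\Phi$ be a vector field with components in $\CV_j(K)$. Then
\begin{equation}\label{eq:trace}
 \int_{\partial K}P^2h\,d\sigma=c_k\|P\|_K^2 .
\end{equation}
Furthermore, $\int_K\nabla P\cdot\Phi\,dx=0$ if $j\ge k$, and
\begin{equation}\label{eq:block}
 \Big|\int_K\nabla P\cdot\Phi\,dx\Big|\le\frac{\sqrt{c_jc_k}}{r}\,\|P\|_K\|\Phi\|_K\qquad\text{if }j<k .
\end{equation}
If $K=-K$, the integral also vanishes whenever $k-j$ is even.
\end{lem}

\begin{proof}
By the divergence theorem, the left hand side of \eqref{eq:trace} is
$d\|P\|_K^2+2\int_KP\,x\cdot\nabla P\,dx$. Since $x\cdot\nabla P-kP\in\Pi_{k-1}^d$, this equals $(d+2k)\|P\|_K^2$.

For $j\ge k$, the components of $\Phi$ are orthogonal to those of $\nabla P$. For $j<k$, the polynomial $P$ is orthogonal to
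$\operatorname{div}\Phi$, so that
\begin{equation}\label{eq:chain}
 \Big|\int_K\nabla P\cdot\Phi\,dx\Big|=\Big|\int_{\partial K}P\,\Phi\cdot\nu\,d\sigma\Big|
 \le\frac1r\int_{\partial K}|P|\,|\Phi|\,h\,d\sigma .
\end{equation}
The Cauchy--Schwarz inequality and \eqref{eq:trace}, applied to $P$ and to each component of $\Phi$, give \eqref{eq:block}.
Finally, if $K=-K$, then the elements of $\CV_k(K)$ have the parity of $k$, and $\nabla P\cdot\Phi$ is odd when $k-j$ is even.
\end{proof}

We can now prove the main inequality.

\begin{thm}\label{thm:convex}
Let $K\subset\RR^d$ be a convex body. Then
\begin{equation}\label{eq:general}
 M_n(K)\le\frac{2(n+1)(n+d)}{\pi\,r(K)} .
\end{equation}
If $K$ is centrally symmetric, then
\begin{equation}\label{eq:symmetric}
 M_n(K)\le\frac{\Lambda_n}{r(K)}\le\frac{(n+2)(n+d+2)}{\pi\,r(K)} .
\end{equation}
For even $n$, the first inequality in \eqref{eq:symmetric} is an equality if and only if $K$ is a Euclidean ball.
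\end{thm}

\begin{proof}
Translate $K$ so that a largest inscribed ball is centered at the origin. In the symmetric case we can arrange that also $K=-K$.
Let $P$ be extremal with $\|P\|_K=1$, and let $\Phi=\nabla P/\|\nabla P\|_K$. Expand $P=\sum_{k\le n}P_k$ and
$\Phi=\sum_{j<n}\Phi_j$ along the spaces $\CV_i(K)$. By Lemma \ref{lem:block},
\begin{equation}\label{eq:sum}
 r\,M_n(K)=r\int_K\nabla P\cdot\Phi\,dx\le\sum_{j<k}\sqrt{c_jc_k}\,\|\Phi_j\|_K\|P_k\|_K .
\end{equation}
Since $\sum\|P_k\|_K^2=\sum\|\Phi_j\|_K^2=1$, Lemma \ref{lem:Lambda}(iii) gives \eqref{eq:general}. If $K=-K$, only the pairs with
$k-j$ odd are needed in \eqref{eq:sum}. The matrix of the resulting bilinear form is the direct sum of $A_n$ and $A_{n-1}$, so
\eqref{eq:symmetric} follows from Lemma \ref{lem:Lambda}(ii).

Let $n$ be even. Balls give equality by Corollary \ref{cor:ball} and scaling. Conversely, assume that $K=-K$ and $rM_n(K)=\Lambda_n$.
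We have $\Lambda_{n-1}<\Lambda_n$, and the matrices $A_n^TA_n$ and $A_nA_n^T$ have positive entries. Hence
$(\|P_k\|_K)_{k=2,4,\ldots,n}$ and $(\|\Phi_j\|_K)_{j=1,3,\ldots,n-1}$ are the positive singular vectors of $A_n$.
In particular $P_2\ne0$, $\Phi_1\ne0$, and equality holds in \eqref{eq:block} for this pair.
Equality in the Cauchy--Schwarz inequality shows that $|P_2|$ is a positive multiple of $|\Phi_1|$ almost everywhere on $\partial K$.

By parity, $\Phi_1(x)=Lx$ for a matrix $L\ne0$. Since the origin is interior to $K$, the kernel of $L$ meets $\partial K$ in a null set.
Equality in \eqref{eq:chain} therefore gives
$$
 h(x)=r,\qquad\nu(x)=\pm\frac{Lx}{|Lx|}\qquad\text{for almost every }x\in\partial K .
$$
If $L$ were singular, some $e\ne0$ would satisfy $e\cdot\nu=0$ almost everywhere. This contradicts
$\int_{\partial K}(e\cdot x)(e\cdot\nu)\,d\sigma=|e|^2\operatorname{vol}K$. So $L$ is invertible, and by continuity
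$|x\cdot Lx|=r|Lx|>0$ on all of $\partial K$. Thus $\nu$ agrees almost everywhere with the continuous field $rLx/(x\cdot Lx)$.
The Minkowski functional of $K$, whose gradient on $\partial K$ is $\nu/h$, is then $C^1$ away from the origin, and $h=r$ everywhere.
At a point $x\in K$ farthest from the origin we have $\nu=x/|x|$, so $|x|=r$. Hence $K=r\BB^d$.
\end{proof}

For even $n$, Corollary \ref{cor:ball} shows that \eqref{eq:general} is sharp up to the factor $2(n+1)/n$, in every dimension.
Convexity entered the two inequalities only through $x\cdot\nu\ge r$. They therefore also hold on Lipschitz domains that are
star-shaped with respect to the ball $r\BB^d$, with $K=-K$ required for \eqref{eq:symmetric}.

\section{The asymptotic constant of a convex body}

To show that \eqref{eq:symmetric} is asymptotically sharp for every symmetric body, we concentrate polynomials near one boundary
point. The passage between polynomials and entire functions of exponential type is a standard tool for such problems
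(see, for example, \cite{Ga2}). A polynomial in the normal direction alone is not enough here, because the boundary curves away
from its tangent plane on the relevant scale. We compensate for this by averaging over nearby directions.

\begin{defn}
Let $\CE$ be the space of entire functions $F$, real on $\RR$, such that $F^*(z):=F(z^2/2)$ has exponential type less than $1$
and decreases faster than every power on the real line.
\end{defn}

By the Paley--Wiener theorem, the Fourier transform of $F^*$ is smooth and supported in $(-1,1)$, and for some $\tau<1$ and all $N$,
\begin{equation}\label{eq:PW}
 |F^*(z)|\le C_N(1+|z|)^{-N}e^{\tau|\operatorname{Im}z|}.
\end{equation}

\begin{lem}\label{lem:E}
Let $F\in\CE$.
\begin{enumerate}[\rm (i)]
\item There are polynomials $F_k$ of degree less than $k$ that converge to $F$ locally uniformly in $\CC$ and satisfy, for all $L,N>0$,
$$
 |F_k(u)|\le C_{L,N}(1+|u|)^{-N},\qquad-L\le u\le2k^2 .
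$$
\item $F'\in\CE$, and there is $f\in\CE$ such that $\int_{\RR^{d-1}}f(u+|a|^2)\,da=F(u)$.
\item The supremum of $\|F'\|_{L^2(0,\infty)}/\|F\|_{L^2(0,\infty)}$ over $0\ne F\in\CE$ is at least $1/\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
By Poisson summation, $\sum_{i\in\ZZ}F^*(k(\theta+2\pi i))$ is an even trigonometric polynomial of degree less than $k$. Write it as
$F_k(k^2(1-\cos\theta))$. If $0\le u\le2k^2$, then $u=k^2(1-\cos\theta)$ with $0\le\theta\le\pi$ and $k\theta\ge\sqrt{2u}$, so
\eqref{eq:PW} gives the stated decay. If $u$ lies in a compact subset of $\CC$, we can choose $\theta=O(1/k)$ with $(k\theta)^2/2\to u$
uniformly, and the terms with $i\ne0$ contribute $o(1)$. This proves (i).

Since $(F')^*(z)=(F^*)'(z)/z$, the operator $D=d/du$ preserves $\CE$. Let $\CI F(u)=\int_\RR F(u+t^2)\,dt$. Then
$(\CI F)^*(z)=\int_\RR F^*(\sqrt{z^2+2t^2})\,dt$ and $|\operatorname{Im}\sqrt{z^2+2t^2}|\le|\operatorname{Im}z|$. By \eqref{eq:PW},
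$\CI$ also preserves $\CE$. It commutes with $D$, and polar coordinates in $\RR^2$ give $\CI^2DF=-\pi F$. Hence
$f=(-\pi^{-1}\CI D)^{d-1}F$ satisfies $\CI^{d-1}f=F$, which is (ii).

For $\psi\in C_c^\infty(0,1)$, the function $F(u)=\int_0^1\psi(t)J_0(\sqrt{2tu})\,dt$ belongs to $\CE$. Because
$\partial_uJ_0(\sqrt{2tu})=-\frac12\int_0^tJ_0(\sqrt{2t'u})\,dt'$, its derivative is the same transform of
$-\frac12\int_t^1\psi$. By the Plancherel theorem for the Hankel transform, the ratio in (iii) equals
$\frac12\|\int_t^1\psi\|_{L^2(0,1)}/\|\psi\|_{L^2(0,1)}$. Its supremum over $\psi$ is $\frac12\cdot\frac2\pi$.
\end{proof}

By Alexandrov's theorem (see \cite{Schn}), almost every point of $\partial K$ is a \emph{normal point}. This means that near the point,
$\partial K$ is the graph, over its tangent plane, of a quadratic form plus $o(|s|^2)$.

\begin{prop}\label{prop:lower}
Let $x_0$ be a normal point of a convex body $K$, and let $W$ be the width of $K$ in the direction of the normal at $x_0$. Then
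$$
 \liminf_{n\to\infty}n^{-2}M_n(K)\ge\frac2{\pi W}.
$$
\end{prop}

\begin{proof}
Choose orthonormal coordinates $x=(s,y)\in\RR^{d-1}\times\RR$ with $x_0=0$ and $K\subset\{0\le y\le W\}$. Near the origin, $K$ is given by
$y\ge B(s)+o(|s|^2)$, where $B\ge0$ is a quadratic form. Fix $m\ge1$, and fix $\delta>0$ with $\delta|x|^2\le\frac12$ on $K$.
With the Chebyshev polynomial $T_m$, define
$$
 Q(x)=T_m(1-2y/W)(1-\delta|x|^2),\qquad b=2m^2/W,\qquad S(s)=bB(s)+\delta|s|^2 .
$$
The form $S$ is positive definite, and $1-Q=by+\delta|s|^2+O(|y||x|)$ near the origin. On $K$ we have $|Q|\le1-\delta|x|^2$, and
$1-Q\ge by/2$ for small $y$. Hence, for some $\gamma>0$,
\begin{equation}\label{eq:Q}
 \gamma(|s|^2+y)\le1-Q\le2-\gamma\qquad\text{on }K .
\end{equation}
Let $0\ne F\in\CE$, take $f$ from Lemma \ref{lem:E}(ii), and let $f_k$ be the polynomials that Lemma \ref{lem:E}(i) assigns to $f$.
For a fixed $R>0$, define
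$$
 Z_{k,a}(x)=k^2(1-Q(x))+S(ks-a)-S(ks),\qquad P_k(x)=\int_{|a|\le R}f_k(Z_{k,a}(x))\,da .
$$
Then $P_k$ is a polynomial of degree at most $(m+2)k$.

We pass to the variables $\sigma=ks$ and $u=bk^2(y-B(s))$. The Jacobian is constant, and $\partial_y=bk^2\partial_u$. As $k\to\infty$,
the indicator function of $K$ converges almost everywhere to that of $\{u>0\}$, and, locally uniformly,
$$
 Z_{k,a}\to u+S(\sigma-a),\qquad\partial_uZ_{k,a}\to1 .
$$
Thus $P_k$ and $\partial_uP_k$ converge pointwise to $\Psi_R$ and $\partial_u\Psi_R$, where
$$
 \Psi_R(\sigma,u)=\int_{|a|\le R}f(u+S(\sigma-a))\,da .
$$
We have $|S(\sigma-a)-S(\sigma)|\le C_R(1+|\sigma|)$, and $|u|\le C(k^2y+|\sigma|^2)$ on $K$. So \eqref{eq:Q} gives, on $K$ and for large $k$,
$$
 \gamma'(|\sigma|^2+|u|)-C_R'\le Z_{k,a}\le2k^2,
$$
with $\gamma'>0$. By Lemma \ref{lem:E}(i), $|P_k|\le C_N(1+|\sigma|^2+|u|)^{-N}$ on $K$. Dominated convergence for $P_k$ and Fatou's lemma for
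$\partial_uP_k$ now yield
$$
 \liminf_{k\to\infty}\frac{M_{(m+2)k}(K)}{bk^2}\ge\frac{\|\partial_u\Psi_R\|}{\|\Psi_R\|},
$$
where the norms are those of $L^2(\RR^{d-1}\times(0,\infty))$.

Let $\chi_R$ be the indicator function of $\{|a|\le R\}$. For $\psi\in L^1(\RR^{d-1})$, the quotient $\|\psi*\chi_R\|_2^2/\|\chi_R\|_2^2$
is at most $\|\psi\|_1^2$ and tends to $(\int\psi)^2$ as $R\to\infty$. Apply this, for each $u$, to $\psi=f(u+S(\cdot))$ and to
$\psi=f'(u+S(\cdot))$. Their integrals are $F(u)$ and $F'(u)$ times the same positive constant. It follows that $\Psi_R\ne0$ for large $R$, and that
$\|\partial_u\Psi_R\|/\|\Psi_R\|\to\|F'\|/\|F\|$. By Lemma \ref{lem:E}(iii) and the monotonicity of $M_n$ in $n$,
$$
 \liminf_{n\to\infty}\frac{M_n(K)}{n^2}\ge\frac{2m^2}{\pi W(m+2)^2}.
$$
It remains to let $m\to\infty$.
\end{proof}

For smooth bodies without symmetry, Theorem \ref{thm:convex} does not give the matching upper bound. We obtain it from
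\eqref{eq:Schmidt} and an integrated form of the inscribed ellipse method of \cite{Sa}.

\begin{prop}\label{prop:upper}
If $K$ is a convex body with $C^1$ boundary, then
$$
 \limsup_{n\to\infty}n^{-2}M_n(K)\le\frac2{\pi w(K)} .
$$
\end{prop}

\begin{proof}
The interpolation formula of M.~Riesz \cite[Chapter X]{Zy} expresses the derivative of a trigonometric polynomial of degree $n$ as
$T'(0)=\sum_i\alpha_iT(\theta_i)$, where $\sum_i|\alpha_i|=n$. Let $e(\theta)=b\tau\sin\theta+q(1-\cos\theta)$, with $b>0$ and $\tau,q\in\RR^d$.
Applying the formula to $P(x+e(\theta))$ and using Minkowski's inequality, we obtain for $P\in\Pi_n^d$ and measurable $E$,
\begin{equation}\label{eq:Riesz}
 \|\partial_\tau P\|_E\le\frac nb\|P\|_K\qquad\text{if }E+e(\theta)\subset K\text{ for all }\theta .
\end{equation}

Let $w=w(K)$ and $\varepsilon>0$. We claim that every $x_0\in K$ has a relatively open neighborhood $E$ in $K$ such that, for all large $n$,
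\begin{equation}\label{eq:local}
 \|\nabla P\|_E\le\Big(\frac2{\pi w}+\varepsilon\Big)n^2\|P\|_K,\qquad P\in\Pi_n^d .
\end{equation}
For interior points this follows from \eqref{eq:Riesz} with $q=0$ and $b$ fixed. Let $x_0\in\partial K$ have outer normal $\nu$, and let
$0<\delta<\frac12$. Choose $v$ such that $x_0+v$ is interior to $K$ and $-v\cdot\nu\ge(1-\delta)w$. For small $\rho$, the part of $\partial K$ near $x_0$
consists of the points $x_0+s+\varphi(s)v$ with $s\perp\nu$ and $|s|<2\rho$, where $|\nabla\varphi|\le\delta$. Moreover,
$$
 X(s,t):=x_0+s+(\varphi(s)+t)v\in K\qquad\text{for }|s|<2\rho,\quad0\le t\le1 .
$$
Let $E=\{X(s,t):|s|<\rho,\ 0\le t<\frac14\}$. Applying \eqref{eq:Schmidt} on each segment $0\le t\le1$ gives
$$
 \|\partial_vP\|_E\le\big(\tfrac2\pi+o(1)\big)n^2\|P\|_K .
$$

Next, let $\tau\perp\nu$ be a unit vector. Put $t_n=1/(8(n+1)^2)$, $b=1/(4\delta(n+1))$ and $q=v/4$, and let $E'$ be the part of $E$ where $t\ge t_n$.
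For $t_n\le t<\frac14$,
$$
 \tfrac34\ge t+\tfrac14(1-\cos\theta)\ge t_n+\tfrac18\sin^2\theta\ge\delta b|\sin\theta| .
$$
Since $|\varphi(s+b\tau\sin\theta)-\varphi(s)|\le\delta b|\sin\theta|$, we have $E'+e(\theta)\subset K$ for large $n$. The Legendre expansion shows that a
polynomial $p$ of degree at most $n$ satisfies $\max_{[0,1/4]}p^2\le4(n+1)^2\int_0^{1/4}p^2$. So $[0,t_n]$ carries at most half of this integral. With \eqref{eq:Riesz},
$$
 \|\partial_\tau P\|_E\le\sqrt2\,\|\partial_\tau P\|_{E'}\le4\sqrt2\,\delta\,n(n+1)\|P\|_K .
$$
Finally, $|\nabla P|\le|\partial_vP|/((1-\delta)w)+C\sum_\tau|\partial_\tau P|$, where $\tau$ runs over an orthonormal basis of $\nu^\perp$ and $C$
depends only on $K$. Taking $\delta$ small proves \eqref{eq:local}.

Cover $K$ by finitely many such sets $E_i$. Choose continuous functions $\chi_i$ on $K$ that vanish outside $E_i$ and satisfy $\sum\chi_i^2=1$.
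For $\eta>0$, choose polynomials $\psi_i$ with $|\psi_i-\chi_i|\le\eta$ on $K$. Then
$$
 \|\chi_i\nabla P\|_K\le\|\nabla(\psi_iP)\|_{E_i}+\eta\|\nabla P\|_K+C_\eta\|P\|_K .
$$
We apply \eqref{eq:local} to $\psi_iP$, which has degree $n+O(1)$, and \eqref{eq:general} to the second term. For large $n$, this gives
$$
 n^{-2}\|\chi_i\nabla P\|_K\le\Big(\frac2{\pi w}+\varepsilon\Big)\|\chi_iP\|_K+\big(C\eta+o(1)\big)\|P\|_K,
$$
with $C$ independent of $\eta$. Take the $\ell^2$ norm over $i$, and let $n\to\infty$, then $\eta\to0$, then $\varepsilon\to0$.
\end{proof}

Together, these results extend \eqref{eq:Schmidt} to several variables.

\begin{thm}\label{thm:limit}
Let $K\subset\RR^d$ be a convex body that is centrally symmetric or has $C^1$ boundary. Then
$$
 \lim_{n\to\infty}\frac{M_n(K)}{n^2}=\frac2{\pi\,w(K)} .
$$
\end{thm}

\begin{proof}
The upper bound follows from \eqref{eq:symmetric} or from Proposition \ref{prop:upper}. For the lower bound, note that some
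$x^*\in\partial K$ has a unique outer normal, and that this normal is a direction of minimal width. This is clear for a $C^1$ boundary.
For a symmetric body, take a point where the concentric inscribed ball touches $\partial K$. Choose normal points that converge to $x^*$.
Their normals converge to the normal at $x^*$, so the corresponding widths converge to $w(K)$. Now apply Proposition \ref{prop:lower}.
\end{proof}

We close by showing that the hypotheses cannot be dropped, in analogy with \cite{BG}.

\begin{prop}
Let $\Delta_\varepsilon=\{x\in\RR^2:0\le x_1\le1,\ |x_2|\le\varepsilon x_1\}$. Then
$$
 \liminf_{n\to\infty}\frac{M_n(\Delta_\varepsilon)}{n^2}\ge\frac1\varepsilon\sqrt{\frac{224}{2145}} .
$$
Consequently, for small $\varepsilon$, the triangle $\Delta_\varepsilon$ violates \eqref{eq:limit}, and it violates \eqref{eq:symmetric} for all large $n$.
\end{prop}

\begin{proof}
Let $0\ne F\in\CE$ and $P(x)=x_2F_n(2n^2x_1)\in\Pi_n^2$. By Lemma \ref{lem:E}(i),
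$$
 \frac{\varepsilon^2}{n^4}\frac{\|\partial_2P\|_{\Delta_\varepsilon}^2}{\|P\|_{\Delta_\varepsilon}^2}
 =12\,\frac{\int_0^{2n^2}F_n(u)^2u\,du}{\int_0^{2n^2}F_n(u)^2u^3\,du}
 \longrightarrow48\,\frac{\int_0^\infty F^*(z)^2z^3\,dz}{\int_0^\infty F^*(z)^2z^7\,dz} .
$$
Let $\alpha=17/4$ and $\mathcal J(z)=z^{-\alpha}J_\alpha(z)$, an even entire function of type $1$ that is $O(z^{-\alpha-1/2})$ on the positive axis.
Fix $\chi\in\CE$ with $\chi(0)=1$, and take $F^*(z)=\mathcal J((1-\eta)z)\chi^*(\eta z)$. As $\eta\to0+$, dominated convergence allows us to replace $F^*$ by
$\mathcal J$ in the last quotient. The Weber--Schafheitlin integral (\cite[\S13.41]{Wa})
$$
 \int_0^\infty J_\alpha(z)^2z^{-\lambda}dz=
 \frac{\Gamma(\lambda)\,\Gamma(\alpha+\frac{1-\lambda}2)}{2^\lambda\,\Gamma(\frac{1+\lambda}2)^2\,\Gamma(\alpha+\frac{1+\lambda}2)},
 \qquad0<\lambda<2\alpha+1,
$$
used with $\lambda=2\alpha-3$ and $\lambda=2\alpha-7$, gives the value
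$$
 \frac{(2\alpha-5)(2\alpha-7)}{(\alpha-1)(\alpha-2)(\alpha-3)(2\alpha-3)}=\frac{224}{2145}.
$$
The final assertion follows because $224/2145>0.104>1/\pi^2$, while $w(\Delta_\varepsilon)/(2\varepsilon)$ and $r(\Delta_\varepsilon)/\varepsilon$ tend to $1$ as $\varepsilon\to0$.
\end{proof}

\end{document}
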